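\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}}{\hfill\rule{2mm}{2mm}\par\medskip}
\def\scs#1{{\rm scs}(#1)}
\def\disc{{\rm disc}}
\def\E{\mathbb{E}}
\def\bu{{\bf u}}
\def\by{{\bf y}}
\def\bz{{\bf z}}

\title{\bf On the Latin squares and groups that have small critical sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A {\sf critical set} of a Latin square $L$ is a minimal set of entries from which $L$ can be recovered, and $\scs{L}$ is the least size of such a set. We determine which finite groups have a critical set that leaves a positive proportion of the multiplication table empty. They are exactly the groups in which some normal subgroup of bounded index is built from a bounded number of cyclic groups. We also prove that every Latin square of order $n$ and discrepancy $\delta$ satisfies
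$$\scs{L}\ge n^2\left(1-Ce^{-(\ln (1/\delta))^c}\right),$$
where $C$ and $c$ are positive absolute constants. Thus in every quasirandom Latin square almost all entries must be given. Ghandehari, Hatami and Mahmoodian found Latin squares with this property by counting. Our bound yields explicit squares with $\scs{L}\ge n^2-n^2e^{-(\ln n)^{\Omega(1)}}$.
\end{abstract}

\noindent{\sc Keywords:} Critical sets; Latin squares; Finite groups; Triangle decompositions.

\section{Introduction}

Let $V_1,V_2,V_3$ be disjoint sets of rows, columns and symbols. A {\sf partial Latin square} is a set $S\subseteq V_1\times V_2\times V_3$ in which no two triples agree in two coordinates. It is a {\sf Latin square} of order $n$ if every $|V_i|$ is $n$ and $|S|=n^2$. A subset of a Latin square $L$ is {\sf uniquely completable} if it lies in no other Latin square on the same three sets, and a minimal such subset is a {\sf critical set}. We write $\scs{L}$ for the least size of a critical set of $L$, so that
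$$h(L)=1-\frac{\scs{L}}{n^2}$$
is the largest proportion of the cells that can be erased without losing $L$. A finite group $G$ is identified with its table $\{(x,y,xy)\}$.

The {\sf graph} $\Gamma(S)$ of a partial Latin square has parts $V_1,V_2,V_3$ and is the edge-disjoint union of the triangles given by the triples of $S$. We call $S$ {\sf rigid} if $\Gamma(S)$ has no other decomposition into triangles, that is, if $S$ contains no Latin trade. Subsets of rigid sets are rigid. A subset of $L$ is uniquely completable exactly when its complement is rigid, so $h(L)n^2$ is the largest size of a rigid subset of $L$.

Much is known about the extreme values of $\scs{L}$. Hatami and Qian~{\bf\cite{HQ}} proved that it is always of order $n^2$, and Bean~{\bf\cite{Bean}} has recently shown that its minimum is $\lfloor n^2/4\rfloor$, which the cyclic group attains. At the other end, Ghandehari, Hatami and Mahmoodian~{\bf\cite{GHM}} proved that some Latin square has $\scs{L}\ge n^2-(e+o(1))n^{5/3}$. Their proof is a count, and it cannot be applied to a given square. We ask what makes a given square behave in one way or the other. For group tables, which are the most studied examples (see~{\bf\cite{DH,Keedwell,SvR}}), we give a complete answer.

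In a subnormal series $1=G_0\lhd G_1\lhd\dots\lhd G_t=G$, let a cyclic factor cost $1$, and let any other factor of order $q$ cost $\log_2q$. The {\sf length} $\ell(G)$ is the least total cost of such a series. A {\sf box} is a set $B=X\times Y\times Z\subseteq V_1\times V_2\times V_3$, with {\sf sides} $X,Y,Z$. For a Latin square $L$ of order $n$ put
$$v(B)=\frac{|B|}{n^3},\qquad \lambda(B)=\frac{|L\cap B|}{n^2},\qquad \disc(L)=\max_B|\lambda(B)-v(B)|.$$
The last quantity is the {\sf discrepancy} of $L$.

In Section 2 we construct small critical sets in groups of small length. In Section 3 we give a condition under which a partial Latin square is not rigid, and in Section 4 we use it to show that a rigid set must become denser on a smaller box. From this we derive our lower bounds on $\scs{L}$ in Section 5. Together, Sections 2 and 5 show that for $n\ge2$
$$2^{-\ell(G)}\le h(G)\le Ce^{-(\ln\ell(G))^c}
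\qquad\mbox{and}\qquad h(L)\le Ce^{-(\ln(1/\disc(L)))^c}.$$
In particular, a sequence of groups has $\scs{G}=(1-o(1))|G|^2$ if and only if $\ell(G)\to\infty$. We have not tried to optimize $c$.

The symbol $\E$ denotes an average over independent uniform variables, unless another distribution is named. We use two standard inequalities throughout. The first is Chernoff's: for a sum $X$ of independent $(0,1)$-variables,
\begin{equation}\label{chernoff}
\Pr(|X-\E X|\ge t)\le 2e^{-t^2/(2\E X+t)}.
\end{equation}
The second holds for real functions $f,a,b$ with $|a|,|b|\le1$:
\begin{equation}\label{cut}
|\E f(x,y)a(x)b(y)|\le 4\max_{U,W}|\E f(x,y)1_U(x)1_W(y)|.
\end{equation}

\section{The upper bound}

A subsquare is a {\sf copy} of a group $N$ if it becomes the table of $N$ when its rows, columns and symbols are renamed. If $N\lhd G$, the boxes $aN\times bN\times abN$ divide the table of $G$ into {\sf blocks}. The map $(x,y,z)\mapsto(ax,yb,azb)$ shows that each block is a copy of $N$.

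The next proof is a version of the familiar product constructions for critical sets (see~{\bf\cite{Keedwell}}). The quadratic weight in it is the one used by Strassen~{\bf\cite{Strassen}} for matrix multiplication.

\begin{theorem}\label{upper}
Every group $G$ of order $n$ has a critical set of size at most $(1-2^{-\ell(G)})n^2$.
\end{theorem}
\begin{proof}
The trivial group has $h=1$. So it suffices to show, for $N\lhd G$ of index $q$, that $h(G)\ge h(N)/q$, and that $h(G)\ge h(N)/2$ if $G/N$ is cyclic. We select some blocks and let $S$ be the union of a largest rigid subset of each. Every edge belongs to exactly one block. Hence $S$ is rigid provided that, in every decomposition of $\Gamma(S)$, each triangle lies in the box of a block.

For the first inequality select the $q$ blocks whose rows are in $N$. A column in $bN$ is then adjacent only to symbols in $bN$, so the condition holds.

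For the second, label the cosets $0,\dots,q-1$ according to the powers of a generator. Select the blocks with labels $(i,j,i+j)$, where $i+j\le q-1$ as an integer. These are more than half of all blocks. Give a triangle with labels $(i,j,k)$ the weight $(i+j-k)^2$. This is a sum of three terms, each depending on one edge of the triangle. So all decompositions of $\Gamma(S)$ have the same total weight, namely $0$, and the condition holds again.
\end{proof}

\section{Triangle decompositions}

In this section we prove that a sufficiently regular partial Latin square is not rigid. The plan of discarding some triples and then decomposing the remaining graph afresh comes from~{\bf\cite{HQ}}, where that graph is almost complete. Our graphs are sparse, and many sets of vertices may have no common neighbour. Related decomposition theorems, under other hypotheses, are due to Keevash~{\bf\cite{Keevash}} and K\"uhn~{\bf\cite{Kuhn}}. We follow the scheme of Delcourt and Postle~{\bf\cite{DP}}, with a reserved graph and a single absorber for all of its subgraphs. The use of short cycles as absorbing gadgets, and the correction of triangle weights, are in the spirit of~{\bf\cite{KSSS}}.

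Let $\Gamma$ be a tripartite graph, with edges directed from $V_i$ to $V_{i+1}$ (indices modulo $3$). It is {\sf Eulerian} if indegree equals outdegree at every vertex. It then has the same number $m$ of edges between each two parts. For $u\in V_i$ and $w\in V_j$ with $i\ne j$, put
$$g(u,w)=\begin{cases}|V_i||V_j|/m&\mbox{if $u$ and $w$ are adjacent,}\\0&\mbox{otherwise.}\end{cases}$$
A {\sf pattern} is a tripartite graph on at most $40$ vertices, some of them called {\sf roots}, in which the roots adjacent to any one non-root are pairwise adjacent. A {\sf rooting} is a homomorphism into $\Gamma$ from the graph induced by the roots. All our maps respect the three parts.

We call $\Gamma$ {\sf $\varepsilon$-extendable} if $\E\prod g=1\pm\varepsilon$ for every pattern and every rooting. Here the non-roots are placed at random, and the product is over the edges that meet a non-root. In other words, each rooting has $1\pm\varepsilon$ times the expected number of extensions to a homomorphism. For example, a vertex of $V_i$ then has outdegree $(1\pm\varepsilon)m/|V_i|$, and each edge lies in $(1\pm\varepsilon)\tau$ triangles, where
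$$\tau=\frac{m^2}{|V_1||V_2||V_3|}.$$

For $p=3,6,\dots,18$ we define a pattern $D_p$, called a {\sf disc}, together with some white and black triangles. Its roots form a directed cycle $v_1\dots v_p$, the {\sf boundary}, with $v_i$ in part $i$. Its non-roots form a directed cycle $w_1\dots w_p$, with $w_i$ in part $i+2$. Join $w_i$ to $v_i$ and $v_{i+1}$, and colour $v_iv_{i+1}w_i$ white and $v_iw_{i-1}w_i$ black. The inner cycle is filled recursively. If it is a triangle, colour it white. Otherwise add the black triangle $w_1w_5w_3$, colour $w_1w_2w_3$ and $w_3w_4w_5$ white, and continue with the cycle $w_1w_5w_6\dots w_p$. The white triangles decompose $D_p$, and the black triangles decompose $D_p$ minus its boundary edges.

\begin{lemma}\label{fractional}
If $\varepsilon$ is a sufficiently small absolute constant, then the triangles of an Eulerian $\varepsilon$-extendable graph can be given weights in $[0,2/\tau]$ whose sum on every edge is $1$.
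\end{lemma}
\begin{proof}
We regard walks and triangles as functions on the edges. Give each triangle the weight $1/\tau$, and let $f(e)$ be $1$ minus the resulting weight on $e$. Then $|f|\le\varepsilon$. Also $f$ is a circulation: its sums over the edges entering and leaving a vertex $u\in V_i$ have a common value $f(u)$, and $|f(u)|\le2\varepsilon m/|V_i|$.

Choose $x\in V_1$ uniformly. For each vertex $u$ choose, uniformly and independently, directed walks $W_u^+$ from $x$ to $u$ and $W_u^-$ from $u$ to $x$. Their lengths are $(3,3)$, $(4,5)$ or $(5,4)$ according as $u$ is in $V_1$, $V_2$ or $V_3$. (A path of length $3$, $4$ or $5$ rooted at its ends is a pattern.) Then
$$f=\sum_{uw}f(uw)\,(W_u^++uw+W_w^-)-\sum_uf(u)\,(W_u^++W_u^-).$$
Each bracket is a closed walk from $x$ of length $p\in\{6,9\}$. Extend it to a uniformly chosen homomorphism of $D_p$, and replace it by the sum of the white triangles minus the sum of the black ones. Taking expectations, we obtain $f=\sum_t\chi(t)\,t$, where $t$ runs over the triangles.

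Let $N_p$ be the product of the sizes $|V_i|$ over the vertices of $D_p$ and of the densities $m/(|V_i||V_j|)$ over its edges. Apply extendability to the two walks and to the disc. It shows that a given homomorphism is chosen for the edge $uw$ with probability $O(m/N_p)$, and for the vertex $u\in V_i$ with probability $O(|V_i|/N_p)$. It can be chosen for only $O(1)$ edges and vertices, so its total coefficient is $O(\varepsilon m/N_p)$. Now root $D_p$ at one of its coloured triangles instead. We see that $O(N_p/(m\tau))$ homomorphisms send that triangle to a given $t$. Hence $\chi(t)=O(\varepsilon/\tau)$, and the weights $1/\tau+\chi(t)$ are as required.
\end{proof}

In an undirected graph, a flow changes sign when an edge is reversed.

\begin{lemma}\label{cube}
Let $F$ be an integer. An integer circulation on the cube $\{0,1\}^d$ with values in $[-2F,2F]$ is an integer combination of the $4$-cycles of the cube, with coefficients in $[-2F,2F]$.
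\end{lemma}
\begin{proof}
For $d\le1$ the circulation $f$ is zero. In general, the integrality theorem for flows lets us round $f/2$, so $f=f_0+f_1$ with integer circulations satisfying $|f_i|\le F$. Each edge of the facet $x_1=1$ forms a $4$-cycle with its parallel edge in the facet $x_1=0$. Subtract multiples of these cycles from $f_0$ to make it vanish on the first facet. The result is a circulation, so it also vanishes between the facets, and on the facet $x_1=0$ it is bounded by $2F$. Move $f_1$ to the facet $x_1=1$ in the same way. The total coefficient of each cycle used is at most $2F$ in absolute value. Now apply induction in each facet.
\end{proof}

For the rest of this section $b=10^{-4}$, the constants $\varepsilon$ and $a$ are sufficiently small, and $n$ is sufficiently large. Implied constants do not depend on $a$.

\begin{lemma}\label{absorber}
Let $\Gamma$ be Eulerian and $\varepsilon$-extendable, with $|V_i|\le n$ and $m\ge n^{2-a}$. Let $R\subseteq\Gamma$ have maximum degree at most $\Delta=4n^{1-b}$. Then there is a graph $A\subseteq\Gamma-R$ of maximum degree at most $n^{1-b/2}$, such that $A\cup R'$ has a triangle decomposition for every Eulerian $R'\subseteq R$.
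\end{lemma}
\begin{proof}
We begin with an embedding rule. Let $1\le\Lambda\le n^{1-b/2}$. Suppose we are given a forbidden graph of maximum degree at most $\Lambda$ and a list of patterns with nonempty rootings, in which each vertex of $\Gamma$ occurs in at most $\Lambda$ rootings. Then all the rootings can be extended so that the new edges are distinct, are not forbidden, and form a graph of maximum degree $n^{O(a)}\Lambda$.

To see this, note that $|V_i|\ge n^{1-a}$ and $g\le n^a$. So a random placement of the non-roots is a homomorphism with probability at least $q=n^{-800a}$. Treat the list in order, and call a vertex full once it has served at least $\Lambda/q^2$ times as a non-root. There are always $O(q^2n)$ full vertices, and the used edges have maximum degree $O(\Lambda/q^2)$. Consider the event that some non-root lands on a full vertex or on the image of another vertex of the pattern, or that some new edge is used or forbidden. Its probability is $O(n^{a-1}(q^2n+\Lambda/q^2))$, which is less than $q$. This proves the rule.

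{\it A template.} Identify the vertices of $\Gamma$ with distinct points of $\{0,1\}^{d_1}$, where $d_1$ is as small as possible. Extend this identification to an at most two-to-one map $\pi$ from $\{0,1\}^{d_1}$ onto the vertices. Let $d_2$ be least with $2^{d_2}\ge2\Delta$, and properly colour the edges of $R$ by $\{0,1\}^{d_2}$. Let $Q$ be the cube of dimension $d=d_1+d_2=O(\ln n)$, and put $\pi(x,i)=\pi(x)$. The subcubes $\{x\}\times\{0,1\}^{d_2}$ are the {\sf fibres}. An edge $e=uw$ of $R$ of colour $i$ gives a new arc $e^*$ from $(u,i)$ to $(w,i)$. These arcs are vertex-disjoint.

We join the ends of each $e^*$ by a path $W_e$ in $Q$, using Valiant's routing~{\bf\cite{Valiant}}. Go from the tail to an independent random point and then to the head, each time changing the coordinates in order. A given vertex can be reached after the first $j$ coordinates from at most $2^j$ tails, each with probability $2^{-j}$. The second half of the route is symmetric. So each vertex lies on at most $2(d+1)$ routes on average, and by (\ref{chernoff}) there is a choice in which each lies on $O(d)$ routes. Shorten the routes to paths.

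For each path $W_e=q_0\dots q_l$ add new edges $q_0q_j$, $1\le j\le l$. The resulting multigraph $Q^+\supseteq Q$ has maximum degree $O(d)$. The new edges express the flow $e^*-W_e$ as a sum of closed walks of length at most $3$, which use each new edge once in each direction. Call an edge of $Q^+$ {\sf long} unless it is an edge of $Q$ inside a fibre.

Let $R'\subseteq R$ be Eulerian. Each fibre contains equally many heads and tails of arcs $e^*$ with $e\in R'$. In a cube, at least $\min(|X|,|\overline X|)$ edges leave any set $X$ of vertices. By the max-flow min-cut theorem there is therefore a flow $\phi$ inside the fibres, with values $0,\pm1$, that carries the heads to the tails. Then $\phi+\sum_{e\in R'}W_e$ is a circulation on $Q$ with values $O(d)$.

By Lemma~\ref{cube}, the flow $\phi+\sum_{e\in R'}e^*$ is thus the sum of a list of closed walks of length at most $4$. The list uses each $e^*$ with $e\in R'$ once, forwards, and it uses no other arc. It uses each edge of $Q^+$ at most $M=O(d^2)$ times, where $M$ does not depend on $R'$. It uses each long edge equally often in the two directions.

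{\it The absorber.} For each long edge $xy$ choose $M$ directed paths in $\Gamma$ from $\pi(x)$ to $\pi(y)$ and $M$ from $\pi(y)$ to $\pi(x)$. Their lengths are $3$, $4$ or $5$, and their two ends may coincide. By the embedding rule we can make them edge-disjoint from each other and from $R$, with a union $A_1$ of maximum degree $n^{1-b+O(a)}$.

Take a closed walk of length at most $4$ made of edges of $Q^+$ and distinct forward arcs. Replace each $e^*$ by $e$, replace the traversals of long edges by distinct corresponding paths, and omit the other edges. If the result is nonempty, call it a {\sf circuit}. A circuit is a closed directed trail in $R\cup A_1$. Its length is a multiple of $3$, and so is at most $18$.

For every Eulerian $R'\subseteq R$, the graph $R'\cup A_1$ is an edge-disjoint union of circuits. Indeed, the list above covers $R'$ and some of the paths, and the remaining paths of each long edge can be paired off in opposite directions.

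Each edge lies in $d^{O(1)}$ circuits, so each vertex lies in $n^{1-b+O(a)}$ circuits. Use the embedding rule to extend every circuit to a disc, with $R\cup A_1$ forbidden. Let $A$ consist of $A_1$ and the new edges. Its maximum degree is $n^{1-b+O(a)}\le n^{1-b/2}$. To decompose $A\cup R'$, partition $R'\cup A_1$ into circuits. Take the white triangles of the discs on these circuits, and the black triangles of all other discs.
\end{proof}

We also need the following case of a theorem of Ehard, Glock and Joos ({\bf\cite{EGJ}}, Theorem 1.2, with $r=3$ and $\delta=1/2$).

\begin{lemma}\label{nibble}
Let $\Delta$ be sufficiently large. Consider a $3$-uniform hypergraph with at most $\Delta^4$ edges, degrees at most $\Delta$, and codegrees at most $\Delta^{1/2}$. Given at most $\Delta^2$ sets $E_i$ of edges, each of size at least $\Delta^{3/2}$, there is a matching with $(1\pm\Delta^{-1/900})|E_i|/\Delta$ edges in each $E_i$.\hfill\rule{2mm}{2mm}
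\end{lemma}

\begin{theorem}\label{decomposition}
There are absolute constants $\varepsilon,a>0$ such that the following holds for all large $n$. If $T$ is a partial Latin square with $|V_i|\le n$ and $|T|\ge n^{2-a}$, and $\Gamma(T)$ is $\varepsilon$-extendable, then $T$ is not rigid.
\end{theorem}
\begin{proof}
We have $n^{1-2a}\le\tau\le n$. Select each triple of $T$ with probability $n^{-b}$, and let $R$ be the graph of the selected triples. Fix an edge $e$ and a triangle on $e$ that is not in $T$. Its other two edges belong to two different triples of $T$. Both triples contain the third vertex, so different triangles on $e$ involve different triples. By (\ref{chernoff}) we may therefore assume that every edge lies in at least $n^{1-3b}$ triangles whose other two edges are in $R$, and that $R$ has maximum degree at most $4n^{1-b}$.

Take $A$ from Lemma~\ref{absorber}. The case $R'=\emptyset$ shows that $A$ is Eulerian, and hence so is $\Gamma_1=\Gamma(T)-R-A$. The deletion changes each average $\E\prod g$ by $O(n^{-b/2+O(a)})$ and changes $m$ by a factor $1-o(1)$. So $\Gamma_1$ is $2\varepsilon$-extendable, with parameter $\tau_1=(1-o(1))\tau$.

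Apply Lemma~\ref{fractional} to $\Gamma_1$. Keep each triangle of $\Gamma_1$ that is not in $T$ independently, with probability $\tau_1/2$ times its weight. Put $\Delta=\tau_1/2+2n^{0.6}\ge n^{0.99}$. By (\ref{chernoff}) we may assume that each edge of $\Gamma_1$ lies in between $\Delta-4n^{0.6}$ and $\Delta$ kept triangles. These triangles form a hypergraph on the edges of $\Gamma_1$, with codegrees at most $1$. Apply Lemma~\ref{nibble}, with one set $E_u$ for each vertex $u$, consisting of the kept triangles through $u$. We obtain a nonempty family of edge-disjoint triangles, none of them in $T$. The number of edges of $\Gamma_1$ that it leaves uncovered at any vertex is at most
$$2n(\Delta^{-1/900}+4n^{0.6}/\Delta)\le n^{1-10b}.$$

Cover the uncovered edges one at a time by triangles with two unused edges of $R$, never choosing a third vertex that has already been chosen at least $n^{1-5b}$ times. At each step only $O(n^{1-5b})$ of the $n^{1-3b}$ choices are excluded, so this is possible. The unused part $R'$ of $R$ is Eulerian. A decomposition of $A\cup R'$ now completes a decomposition of $\Gamma(T)$ different from $T$.
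\end{proof}

\section{Density of rigid partial Latin squares}

In this section and the next, $k$ is a sufficiently large integer and
$$K=2^k,\qquad r=k^{1000},\qquad \gamma=1-\frac1r,\qquad P=2^{r^2},\qquad \theta=2^{-r^3}.$$
Let $L$ be a Latin square of order $n$. A {\sf restriction} of a box is obtained by replacing at most two of its sides by subsets. A box is {\sf uniform} if $|\lambda(B')-v(B')|\le\theta$ for each of its restrictions $B'$, including the box itself. Given $S\subseteq L$, put
$$\sigma(B)=\frac{|S\cap B|}{n^2},\qquad\mbox{and}\qquad \psi(B)=\frac{\sigma(B)-\theta}{v(B)^\gamma}\quad\mbox{if }B\ne\emptyset.$$
A nonempty uniform box has $\sigma(B)-\theta\le v(B)$, and so
\begin{equation}\label{psi}
\psi(B)\le v(B)^{1/r}\le1.
\end{equation}

\begin{theorem}\label{increment}
Let $n\ge1/\theta$, let $S\subseteq L$ be rigid, and let $B$ be a uniform box with $\psi(B)\ge1/K$. Then some restriction $B'$ of $B$ satisfies
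$$\sigma(B')\ge\psi(B)\,v(B')^\gamma+P^{-2}.$$
\end{theorem}

The proof occupies the rest of the section. We assume that there is no such $B'$, and we find a subset of $S$ to which Theorem~\ref{decomposition} applies.

Lemmas~\ref{tail} and \ref{moment} follow the method of Kelley and Meka~{\bf\cite{KM}}, as developed for graphs in~{\bf\cite{FHHK,KLM}}. Lemma~\ref{tail} is a form, for many vertices and with a stronger assumption on the majorant, of the relative sifting of Jaber, Liu, Lovett, Ostuni and Sawhney~{\bf\cite{JLLOS}}. For $t=2$ the configuration in its proof appears in~{\bf\cite{CHPS}}.

Replace $S$ by $S\cap B$. From now on $V_1,V_2,V_3$ are the sides of $B$, and $\mu$ is the uniform probability measure on a side or on a product of sides. Let $m=|S|$, and let $g$ be the function associated with $\Gamma(S)$. By (\ref{psi}) we have $v(B)\ge K^{-r}$, and so $\sigma(B)\ge v(B)/K\ge1/P$. Thus $m\ge n^2/P$ and $|V_i|\ge n/P$. For subsets $U$ and $W$ of two different parts, our assumption, divided by $\sigma(B)$, gives
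\begin{equation}\label{spread}
\E\, g(u,w)1_U(u)1_W(w)\le(\mu(U)\mu(W))^\gamma+1/P.
\end{equation}

Let $u$ and $w$ lie in two different parts, and let $V_i$ be the third part. Put $\nu(u,w)=n/|V_i|$ if $u$ and $w$ lie in a common triple of $L\cap B$, and $\nu(u,w)=0$ otherwise. On an edge of $\Gamma(S)$ we have $g/\nu=v(B)/\sigma(B)$. Together with the uniformity of $B$, this gives
$$g\le K\nu,\qquad g,\nu\le P,\qquad |\E(\nu(u,w)-1)1_U(u)1_W(w)|\le P\theta.$$

Call a quantity {\sf negligible} if its absolute value is at most $\theta^c$, and {\sf small} if it is at most $k^{-ck}$, for some absolute constant $c>0$. Multiplication by $P^{k^{500}}$ preserves the first property, and multiplication by $K^{O(1)}$ preserves the second. Inequality~(\ref{cut}) gives two rules.

\begin{itemize}
\item[(R1)] Consider the average of a product of factors whose bounds have product at most $P^{k^{500}}$. A factor $\nu(u,w)$ can be deleted with negligible error if no other factor depends on both $u$ and $w$.
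\item[(R2)] If $j\le80$ and $|f|\le P^{O(k)}$, then
$$\E_{u_1,\dots,u_j,\bz}\Big|\E_w\Big(\prod_i\nu(u_i,w)-1\Big)f(w,\bz)\Big|$$
is negligible.
\end{itemize}
For (R1), fix all variables other than $u$ and $w$. For (R2), write the absolute value as multiplication by a sign, which does not depend on $w$, and use (R1) $j$ times.

Fix a part for a variable $w$, and for each of $u_1,\dots,u_j$ fix one of the other two parts. The normalized number of common neighbours of $\bu=(u_1,\dots,u_j)$ is
$$c(\bu)=\E_w\prod_ig(u_i,w).$$
The next two lemmas hold for every such choice of parts.

\begin{lemma}\label{tail}
If $1\le j\le80$, then the set $\mathcal B=\{\bu:c(\bu)>1+1/k\}$ has measure less than $\eta=2^{-k^3}$.
\end{lemma}
\begin{proof}
Suppose not. Put $t=k^3$, $N=t^j$ and $s=k^5N$. Choose $U=U_1\times\dots\times U_j$ to maximize $\beta\mu(U)^{1/s}$, where $\beta$ is the density of $\mathcal B$ in $U$. Then $\beta\ge\eta$ and $\mu(U)\ge\eta^s\ge2^{-k^{248}}$. By maximality, a product set of relative measure $x$ in $U$ meets $\mathcal B$ in a set of relative measure at most $\beta x^{1-1/s}$.

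To each line $l$ of the grid $\{1,\dots,t\}^j$ parallel to the $i$-th axis assign an independent variable $u_l\in U_i$. There are $N/t$ lines in each direction. Each of the $N$ points of the grid determines a $j$-tuple, and two points share at most one variable. Let $\Phi$ be the indicator of the event that all $N$ tuples lie in $\mathcal B$.

Let $F_q$ be the probability that the first $q$ tuples lie in $\mathcal B$. When all variables outside the $q$-th tuple are fixed, the conditions on the earlier tuples confine it to a product set. Jensen's inequality therefore gives $F_q\le\beta F_{q-1}^{1-1/s}$. Hence
\begin{equation}\label{grid}
\E\Phi\le\beta^{N(1-N/s)}\le(2^{1/k^2}\beta)^N.
\end{equation}

In the other direction, for any probability distributions on $U_1,\dots,U_j$, the expectation of $\Phi$ is at least the $N$-th power of the probability of $\mathcal B$. Indeed, build the grid from a point, one direction at a time. The $i$-th step takes $t$ copies of the previous configuration, which share exactly the variables in direction $i$. By Jensen's inequality the new probability is at least the $t$-th power of the old one.

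Now put
$$d_i(w)=\E_{u\in U_i}g(u,w),\qquad f(w)=\E_{\bu\in U}1_{\mathcal B}(\bu)\prod_ig(u_i,w).$$
By the definition of $\mathcal B$ we have $\E f\ge(1+1/k)\beta$. Let $W_i=\{w:d_i(w)>1+k^{-2}\}$ and $W=\bigcup W_i$. For $w\notin W$ with $f(w)>0$, apply the last paragraph to the densities $g(\cdot,w)/d_i(w)$. We get
\begin{align*}
f(w)^N&\le\prod_id_i(w)^{N-N/t}\;\E\Big[\Phi\prod_lg(u_l,w)\Big]\\
&\le(1+k^{-2})^{jN}K^{jN/t}\,\E\Big[\Phi\prod_l\nu(u_l,w)\Big].
\end{align*}
Average the last expression over all $w$. The conditions $u_l\in U_i$ can be written as factors $1_{U_i}/\mu(U_i)$, and $\Phi$ does not depend on $w$. So (R1) removes every $\nu$. The error is negligible, and hence less than $\beta^N$. By (\ref{grid}) and Jensen's inequality,
$$\E\, f1_{\overline W}\le(1+O(k^{-2}))\beta.$$

Finally let $x=\mu(U_i)\mu(W_i)$. By (\ref{spread}) we have $(1+k^{-2})x\le x^\gamma+1/P$, which forces $x<2^{-\sqrt r}$. Hence $\mu(W)\le80\cdot2^{k^{248}-k^{500}}$. By $g\le K\nu$ and (R1), the average $\E f1_W$ exceeds $K^j\mu(W)$ by at most a negligible amount, so it is less than $\beta/k^2$. Altogether $\E f\le(1+O(k^{-2}))\beta$, a contradiction.
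\end{proof}

We write $\|f\|_p=(\E|f|^p)^{1/p}$, and $f_+$, $f_-$ for the positive and negative parts of $f$.

\begin{lemma}\label{moment}
If $1\le j\le40$, then $\|c(\bu)-1\|_{2k}=O(1/k)$.
\end{lemma}
\begin{proof}
For $j\le80$ we always have $c\le P^j$. By (R2) we have $c\le2K^j$ outside a set of negligible measure. Since $\eta(2K^{80})^{3k}\le k^{-3k}$, Lemma~\ref{tail} gives
\begin{equation}\label{plus}
\|(c-1)_+\|_{3k}=O(1/k)\qquad(j\le80).
\end{equation}
We prove by induction on $j\le40$ that $\|c-1\|_{p_j}=O(1/k)$, where $p_j=2k+80-2j$.

For $j=1$ let $x$ be the measure of $\{u:c(u)<1-1/k\}$. Inequality~(\ref{spread}), applied to the complement of this set and the whole of the other part, gives
$$1-(1-1/k)x\le1-\gamma x+1/P.$$
So $x\le2k/P$, and the claim follows from (\ref{plus}).

For any tuple put $\alpha_\bu(w)=\prod_ig(u_i,w)-1$. Let $\bu$ and $\bu'$ be independent tuples of the same kind, with fewer than $j$ entries each, and put
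$$\xi=\langle\alpha_\bu,\alpha_{\bu'}\rangle=(c(\bu,\bu')-1)-(c(\bu)-1)-(c(\bu')-1).$$
For the odd number $q=p_j+1$, induction and (\ref{plus}) give $\|\xi_+\|_q=O(1/k)$. Also
$$\E\,\xi^q=\E_{w_1,\dots,w_q}\Big(\E_\bu\prod_i\alpha_\bu(w_i)\Big)^2\ge0.$$
Hence $\|\xi_-\|_q\le\|\xi_+\|_q$, and so $\|\xi\|_{p_j}=O(1/k)$.

Now let $\bu$ have $j-1$ entries, let $z$ be one more vertex, and put $p=p_j$. The same expansion and the Cauchy--Schwarz inequality give
$$\E\langle\alpha_\bu,\alpha_z\rangle^p\le\big(\E\langle\alpha_\bu,\alpha_{\bu'}\rangle^p\;\E\langle\alpha_z,\alpha_{z'}\rangle^p\big)^{1/2}.$$
As $p$ is even, $\|\langle\alpha_\bu,\alpha_z\rangle\|_p=O(1/k)$. The induction step now follows from
$$c(\bu,z)-1=\langle\alpha_\bu,\alpha_z\rangle+(c(\bu)-1)+(c(z)-1).$$
\end{proof}

It remains to pass from most tuples to all rootings. This takes two rounds of deletion. The first round removes a small proportion of the triples, which may still be enough to destroy all triangles on some edges. The second removes only a negligible proportion, and so it creates no new defects.

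\medskip
\begin{proof}[Proof of Theorem~\ref{increment}]
Put $\omega(\bu)=(\sqrt k\,(c(\bu)-1))^{2k}$. Then $|c-1|\le k^{-1/2}+\omega$, and $\E\omega$ is small by Lemma~\ref{moment}. A {\sf base} is a list $R$ of at most two vertices from different parts. Let $\Omega(R)$ be the sum of $\E_\bz\,\omega(R,\bz)$ over the $O(1)$ choices of parts for $w$ and for a list $\bz$ with $|R|+|\bz|\le40$.

The value $\Omega(\emptyset)$ is small, and so is the mean of $\Omega$ over the vertices of each part. The mean over the edges between two parts is
$$\E\, g(x,y)\Omega(x,y)\le K\,\E\,\nu(x,y)\Omega(x,y).$$
When the power defining $\omega$ is expanded, no factor $g$ depends on both $x$ and $y$. So (R1) removes $\nu$, and this mean is small too.

{\it First deletion.} Choose a small $\zeta$ such that all these means are at most $\zeta^2$. Call a vertex or an edge bad if it has $\Omega>\zeta$, and delete the triples that contain a bad vertex or edge. Since $g\le K\nu$, a set of vertices of small measure meets only a small proportion of the triples. So a small proportion has been deleted.

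Let $D$ consist of the bad vertices and of the vertices $u\in V_i$ that have lost more than $\zeta'm/|V_i|$ triples. By Markov's inequality we can choose a small $\zeta'$ for which $D$ has small measure in each part. Delete also the triples that meet $D$, and call the remaining set $S'$. Write $g=g'+g''$, where $g'$ is the restriction of $g$ to the edges of $\Gamma(S')$.

The mean of $g''$ is small. By (R2), the average $\E_w\nu(u,w)1_D(w)$ is small for all $u$ outside a set of negligible measure. Therefore
\begin{equation}\label{loss}
\E_w\,g''(u,w)\mbox{ is small}
\end{equation}
for all $u\notin D$ outside a set of negligible measure.

{\it Good bases.} Define $c'$ from $g'$ as $c$ was defined from $g$. Then
\begin{equation}\label{error}
|c'(\bu)-1|\le k^{-1/2}+\omega'(\bu),
\end{equation}
where
$$\omega'(\bu)=\omega(\bu)+\sum_i\E_w\,g''(u_i,w)\prod_{l\ne i}g(u_l,w).$$
Put $\nu_R(w)=\prod_{u\in R}\nu(u,w)$. Call a base $R$ {\sf good} if the following hold for all choices of parts:
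\begin{itemize}
\item[(a)] $\E_\bz\,\omega'(R,\bz)$ is small whenever $|R|+|\bz|\le40$;
\item[(b)] $\E_\by|\E_w(\nu_R(w)-1)\prod_{i=1}^qf_i(w,y_i)|$ is negligible whenever $0\le q\le2k$ and $f_1,\dots,f_q\in\{g,g''\}$.
\end{itemize}
We claim that the empty base is good. We also claim that the vertices outside $D$ and the edges of $\Gamma(S')$ are good, apart from sets of negligible measure among all vertices and all pairs.

For (b) use (R2) and Markov's inequality, noting that there are only $2^{O(k)}$ conditions. For (a), the term $\omega$ contributes at most $\Omega(R)\le\zeta$. In the $i$-th of the other terms, bound each $g$ by $K\nu$ and use (R2). Apart from the permitted exceptions, this bounds the term by $K^{40}\E_wg''(u_i,w)$ if $u_i\in R$, and by $K^{40}\E g''$ otherwise, with a negligible error. The first bound is small by (\ref{loss}), and the second is small as well. This proves the claim.

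{\it Counting extensions.} Take a pattern with non-roots $w_1,\dots,w_s$ and a rooting in $\Gamma(S')$. Let $R_i$ be the image of the roots adjacent to $w_i$, and suppose that every $R_i$ is good. Let $\bz_i$ list the neighbours of $w_i$ among $w_1,\dots,w_{i-1}$. Let $N_i$ be the average of the product of $g'$ over the edges that join $w_1,\dots,w_i$ to each other or to roots, so that $N_0=1$. Averaging first over $w_i$ and using (\ref{error}), we obtain
$$|N_i-N_{i-1}|\le k^{-1/2}N_{i-1}+K^{800}\,\E\Big[\omega'(R_i,\bz_i)\prod_{l<i}\nu_{R_l}(w_l)\prod\nu(w_l,w_{l'})\Big],$$
where the last product is over the edges among $w_1,\dots,w_{i-1}$.

Expand $\omega'$. It is a linear combination, with total absolute coefficient $k^{O(k)}$, of averages over at most $2k$ new variables $y_1,y_2,\dots$. Each factor in these averages is $g$ or $g''$, and joins a new variable to a vertex of $(R_i,\bz_i)$. So (R1) removes the factors $\nu(w_l,w_{l'})$. For fixed $\by$, what remains is a product of separate averages over the $w_l$, and (b) removes the factors $\nu_{R_l}$ one at a time.

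Thus the last expectation differs negligibly from $\E\,\omega'(R_i,\bz_i)$, which is small by (a). It follows that $N_s=1+O(k^{-1/2})$.

{\it Second deletion.} Discard the vertices of $D$ and all vertices that are not good. Delete from $S'$ the triples that contain a vertex or edge that is not good. There are at most $\delta n^2$ such triples, where $\delta$ is negligible. At most $3\sqrt\delta\,n$ vertices lie in more than $\sqrt\delta\,n$ of them. Discard these vertices too, with their triples, and let $T$ be the resulting partial Latin square on the surviving vertices.

All vertices and edges of $\Gamma(T)$ are good. In this round each surviving vertex has lost at most $4\sqrt\delta\,n$ triples, and $O(\sqrt\delta\,n^2)$ triples have been lost in all. Consider a rooting in $\Gamma(T)$; isolated non-roots may be ignored. Since $|V_i|\ge n/P$ and $g\le P$, the second deletion changes $N_s$ negligibly. Moreover, $|T|$ and the sizes of the surviving parts are $1-o(1)$ times $m$ and $|V_i|$, as $k\to\infty$. Hence $\Gamma(T)$ is $o(1)$-extendable.

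Finally $n\ge P^r$, so $|T|\ge n^2/(2P)\ge n^{2-2/r}$. By Theorem~\ref{decomposition} the set $T$ is not rigid. This contradicts the rigidity of $S$.
\end{proof}

\section{The lower bounds}

In this section $C$ and $c$ denote positive absolute constants.

\begin{theorem}\label{quasirandom}
Every Latin square $L$ of order $n\ge2$ satisfies
$$\scs{L}\ge n^2\left(1-Ce^{-(\ln(1/\disc(L)))^c}\right).$$
\end{theorem}
\begin{proof}
Let $k$ be large, and suppose that $\disc(L)\le\theta^2/2$. Then every box is uniform. A box consisting of one triple of $L$ shows that $\disc(L)\ge1/(2n^2)$, so $n\ge1/\theta$.

Suppose that $S\subseteq L$ is rigid and $|S|\ge2^{1-k}n^2$. The whole square then has $\psi\ge1/K$. Choose a box $B$ with $\psi(B)$ as large as possible. Since $P^{-2}>\theta$, Theorem~\ref{increment} gives a box with $\psi(B')>\psi(B)$, which is impossible.

So $h(L)<2^{1-k}$ whenever $k$ is large and $\log_2(1/\disc(L))\ge2k^{3000}+1$. The theorem follows by taking $k$ as large as this allows.
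\end{proof}

A group table may have large discrepancy, and a restriction of a uniform box need not be uniform. We restore uniformity by passing to a subgroup, as in Green's regularity lemma~{\bf\cite{Green}} and in Shkredov's approach to corners~{\bf\cite{Shkredov}}. What matters here is that the length of the group falls by a bounded amount, although the index of the subgroup may be arbitrarily large.

For a subset $X$ of a group $H$ and an irreducible unitary representation $\rho$ of degree $d_\rho$, put $\widehat X(\rho)=\E_x1_X(x)\rho(x)$. The {\sf bias} of $X$ is the largest operator norm of $\widehat X(\rho)$ over all nontrivial $\rho$. Parseval's identity gives
$$\sum_\rho d_\rho\|\widehat X(\rho)\|_{\rm HS}^2\le1,\qquad
\lambda(X\times Y\times Z)=\sum_\rho d_\rho\,{\rm tr}\big(\widehat X(\rho)\widehat Y(\rho)\widehat Z(\rho)^*\big).$$
The trivial representation contributes $v(X\times Y\times Z)$ to the second sum. With the Cauchy--Schwarz inequality we obtain two facts, as in Gowers~{\bf\cite{Gowers}}:
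\begin{itemize}
\item[(F1)] the operator norm of $\widehat X(\rho)$ is at most $d_\rho^{-1/2}$;
\item[(F2)] $|\lambda(B)-v(B)|$ is at most the bias of any one side of $B$.
\end{itemize}

We also use Jordan's theorem (see~{\bf\cite{CurtisReiner}}, Theorem 36.13): a finite subgroup of ${\rm GL}_d(\mathbb C)$ has an abelian normal subgroup of index at most $(\sqrt{8d}+1)^{2d^2}$. The abelian subgroup can be diagonalized, so it is a product of at most $d$ cyclic groups. Hence a finite subgroup of ${\rm GL}_d(\mathbb C)$ has length $O(d^3)$.

\begin{lemma}\label{regularity}
Let $B$ be a box in the table of a group $H$. The table can be partitioned into copies of subgroups $N$, each with $\ell(N)\ge\ell(H)-O(\theta^{-9})$, so that the copies in which $B$ does not induce a uniform box contain at most $\theta|H|^2$ triples altogether.
\end{lemma}
\begin{proof}
The energy of a copy is the sum of the squares of the densities, in that copy, of the three sides of $B$. The energy of a partition is the mean of these values, each copy being weighted by its number of triples. It lies between $0$ and $3$. We start with the partition into one part.

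Suppose that the box induced in a copy of $N$ is not uniform. By (F2), one of its sides $X$ has $\|\widehat X(\rho)\|>\theta$ for some nontrivial irreducible representation $\rho$ of $N$. By (F1) we have $d_\rho\le\theta^{-2}$. So $N'=\ker\rho$ satisfies
$$\ell(N)\le\ell(N')+\ell(N/N')\le\ell(N')+O(\theta^{-6}).$$
Divide the copy into its blocks with respect to $N'$. Averaging $1_X$ over the cosets of $N'$ does not change its coefficient at $\rho$. So the densities of $X$ in these cosets have variance at least $\theta^2$. Each of the three cosets of a random block is uniformly distributed. Hence the mean energy of the blocks exceeds the energy of the copy by at least $\theta^2$.

As long as the conclusion of the lemma fails, divide all the offending copies in this way. Each round adds at least $\theta^3$ to the energy of the partition, so there are at most $3\theta^{-3}$ rounds.
\end{proof}

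\begin{theorem}\label{groups}
Every group $G$ of order $n\ge2$ satisfies
$$\scs{G}\ge n^2\left(1-Ce^{-(\ln\ell(G))^c}\right).$$
\end{theorem}
\begin{proof}
Let $k$ be large and suppose that $h(G)\ge2^{1-k}$. It suffices to prove that $\ell(G)\le\theta^{-10}$, that is, $\log_2\ell(G)\le10k^{3000}$.

We maintain a subgroup $H$, a rigid subset $S$ of its table, and a uniform box $B$ with $\psi=\psi(B)\ge1/K$. At the start $H=G$, the set $S$ is a largest rigid set, and all three sides of $B$ are $G$.

Suppose that $|H|\ge1/\theta$. Take $B'$ from Theorem~\ref{increment}. As $B$ is uniform, $\lambda(B')\le v(B')+\theta$. Apply Lemma~\ref{regularity} to $B'$, and choose a copy with probability proportional to its number of triples. Let $\sigma_*,\lambda_*,v_*$ be the parameters of the induced box, computed within that copy. Let $I$ be the indicator of the event that this box is uniform. Then $\E\sigma_*=\sigma(B')$ and $\E\lambda_*=\lambda(B')$, so
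$$\E\, I(\sigma_*-\theta)\ge\sigma(B')-2\theta,\qquad \E\, Iv_*\le v(B')+2\theta.$$
By concavity, $\E\, Iv_*^\gamma\le v(B')^\gamma+\sqrt{2\theta}$. Since $\psi\le1$, we get
$$\E\, I(\sigma_*-\theta-\psi v_*^\gamma)\ge P^{-2}-2\theta-\sqrt{2\theta}\ge P^{-3}.$$
So in some copy the induced box is nonempty and uniform, and its value of $\psi$ is at least $\psi(B)+P^{-3}$. The part of $S$ in this copy is rigid. We pass to this copy and repeat.

By (\ref{psi}) there are at most $P^3$ steps. Each lowers the length by $O(\theta^{-9})$ at most. At the end $|H|<1/\theta$, and so $\ell(H)\le\log_2(1/\theta)$. Therefore
$$\ell(G)\le O(P^3\theta^{-9})+\log_2(1/\theta)\le\theta^{-10}.$$
\end{proof}

\begin{theorem}\label{classification}
For a family $\mathcal G$ of finite groups the following are equivalent.
\begin{itemize}
\item[{\rm(i)}] There is $\varepsilon>0$ such that every $G\in\mathcal G$ has a critical set of size at most $(1-\varepsilon)|G|^2$.
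\item[{\rm(ii)}] The length $\ell(G)$ is bounded on $\mathcal G$.
\item[{\rm(iii)}] There is $M$ such that every $G\in\mathcal G$ has a normal subgroup of index at most $M$ which has a subnormal series with at most $M$ factors, all of them cyclic.
\end{itemize}
\end{theorem}
\begin{proof}
Theorems~\ref{upper} and \ref{groups} show that (i) and (ii) are equivalent, and (iii) clearly implies (ii).

Assume (ii), put $\ell=\ell(G)$, and let $R$ be the largest solvable normal subgroup of $G$. The orders of the non-abelian composition factors of $G$ have product at most $2^\ell$. The socle of $G/R$ is a direct product of some of these factors, and $G/R$ acts faithfully on it by conjugation. So $|G/R|$ is bounded.

Now intersect a cheapest series of $G$ with $R$. Each new factor embeds in the corresponding old one. It is therefore cyclic if the old one was cyclic. Otherwise it is a solvable group whose order is at most the order $q$ of the old factor, and it can be refined into at most $\log_2q$ cyclic factors. This gives a series of $R$ with at most $\ell$ cyclic factors.
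\end{proof}

For example, abelian groups have $\scs{G}=(1-o(1))n^2$ exactly when their least number of generators tends to infinity. The same estimate holds for the symmetric groups, for the non-abelian simple groups, and for solvable groups whose derived length tends to infinity.

For $\mathbb Z_2^d$ this estimate also follows from the density theorem of Furstenberg and Katznelson~{\bf\cite{FK}}, which finds a $2\times2$ subsquare in every dense set of cells. No argument with trades of bounded size can prove Theorem~\ref{classification}. Indeed, by a result of Dr\'apal and Kepka~{\bf\cite{DK}}, every trade in $\mathbb Z_p^d$ has size $\Omega(\ln p)$.

By (F1) and (F2), a group whose nontrivial representations all have degree at least $d$ has discrepancy at most $d^{-1/2}$. For $G={\rm PSL}_2(q)$ we may take $d=(q-1)/2$, while $n\le q^3$. So Theorem~\ref{quasirandom} gives
$$\scs{{\rm PSL}_2(q)}\ge n^2-n^2e^{-(\ln n)^{\Omega(1)}}.$$
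This is an explicit counterpart of the lower bound in~{\bf\cite{GHM}}. Explicit examples that need large defining sets were found earlier by Gray~{\bf\cite{Gray}} for block designs, and by Cavenagh and Ramadurai~{\bf\cite{CR}} for $(0,1)$-matrices, the latter also by means of small discrepancy. Our error term is larger than the $O(n^{5/3})$ that counting gives, and we do not know an explicit family of Latin squares with $\scs{L}\ge n^2-n^{2-c}$.

\begin{thebibliography}{99}
\small
\bibitem{Bean} R. Bean, A counting proof for the smallest critical set in a Latin square, arXiv:2610.18199 (2026).
\bibitem{CR} N.J. Cavenagh and R. Ramadurai, Constructing $(0,1)$-matrices with large minimal defining sets, {\it Linear Algebra Appl.} 537 (2018).
\bibitem{CHPS} D. Conlon, H. H\`an, Y. Person and M. Schacht, Weak quasi-randomness for uniform hypergraphs, {\it Random Structures Algorithms} 40 (2012).
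\bibitem{CurtisReiner} C.W. Curtis and I. Reiner, {\it Representation Theory of Finite Groups and Associative Algebras}, Interscience, 1962.
\bibitem{DP} M. Delcourt and L. Postle, Refined absorption: a new proof of the existence conjecture, arXiv:2402.17855.
\bibitem{DH} D. Donovan and D.G. Hoffman, Critical sets in a family of groups, {\it Australas. J. Combin.} 16 (1997).
\bibitem{DK} A. Dr\'apal and T. Kepka, On a distance of groups and Latin squares, {\it Comment. Math. Univ. Carolin.} 30 (1989).
\bibitem{EGJ} S. Ehard, S. Glock and F. Joos, Pseudorandom hypergraph matchings, {\it Combin. Probab. Comput.} 29 (2020); arXiv:1907.09946.
\bibitem{FHHK} Y. Filmus, H. Hatami, K. Hosseini and E. Kelman, Sparse graph counting and Kelley--Meka bounds for binary systems, {\it Proc. FOCS} 2024.
\bibitem{FK} H. Furstenberg and Y. Katznelson, An ergodic Szemer\'edi theorem for IP-systems and combinatorial theory, {\it J. Analyse Math.} 45 (1985).
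\bibitem{GHM} M. Ghandehari, H. Hatami and E.S. Mahmoodian, On the size of the minimum critical set of a Latin square, {\it Discrete Math.} 293 (2005).
\bibitem{Gowers} W.T. Gowers, Quasirandom groups, {\it Combin. Probab. Comput.} 17 (2008).
\bibitem{Gray} B.D. Gray, Smallest defining sets of designs associated with ${\rm PG}(d,2)$, {\it Australas. J. Combin.} 16 (1997).
\bibitem{Green} B. Green, A Szemer\'edi-type regularity lemma in abelian groups, with applications, {\it Geom. Funct. Anal.} 15 (2005).
\bibitem{HQ} H. Hatami and Y. Qian, Teaching dimension, VC dimension and critical sets for Latin squares, arXiv:1606.00032.
\bibitem{JLLOS} M. Jaber, Y.P. Liu, S. Lovett, A. Ostuni and M. Sawhney, Quasipolynomial bounds for the corners theorem, arXiv:2504.07006.
\bibitem{Keedwell} A.D. Keedwell, Critical sets in Latin squares and related matters: an update, {\it Util. Math.} 65 (2004).
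\bibitem{Keevash} P. Keevash, The existence of designs II, arXiv:1802.05900.
\bibitem{KLM} Z. Kelley, S. Lovett and R. Meka, Explicit separations between randomized and deterministic number-on-forehead communication, {\it Proc. STOC} 2024.
\bibitem{KM} Z. Kelley and R. Meka, Strong bounds for 3-progressions, {\it Proc. FOCS} 2023.
\bibitem{Kuhn} M. K\"uhn, Rota's basis conjecture for random trees, arXiv:2612.13854 (2026).
\bibitem{KSSS} M. Kwan, A. Sah, M. Sawhney and M. Simkin, Substructures in Latin squares, arXiv:2202.05088.
\bibitem{Shkredov} I.D. Shkredov, On a generalization of Szemer\'edi's theorem, {\it Proc. London Math. Soc.} 93 (2006).
\bibitem{SvR} D.R. Stinson and G.H.J. van Rees, Some large critical sets, {\it Congr. Numer.} 34 (1982).
\bibitem{Strassen} V. Strassen, Relative bilinear complexity and matrix multiplication, {\it J. Reine Angew. Math.} 375/376 (1987).
\bibitem{Valiant} L.G. Valiant, A scheme for fast parallel communication, {\it SIAM J. Comput.} 11 (1982).
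\end{thebibliography}

\end{document}
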